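\documentclass[a4paper]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Global convergence to invading and retreating travelling waves\\ in a free boundary model of an epithelial tissue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Murphy, Buenzli, Baker and Simpson found invading and retreating waves in a mechanobiological model of an epithelium by numerical and formal methods. We prove that the model has exactly one travelling wave for every choice of its parameters $\kappa$ and $\phi$, and that every solution with positive Lipschitz initial density lies within $Ce^{-\gamma\min\{t,L(t)\}}$ of this wave. Here $L(t)$ is the tissue length, and the constants do not depend on $L(0)$. This gives global exponential convergence for invasion, and it describes a retreating tissue until its length is of order one. We also find the exact rate of the final collapse. The results hold for general nonlinear diffusion, monostable growth and increasing boundary velocity laws. For the original model, the invasion speed lies between $(\kappa-1)/(\phi+\sqrt{\pi/2})$ and $(\kappa-1)/(\phi+1)$, and both constants are optimal.
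\end{abstract}

\section{Introduction}
A population with a sharp edge is naturally described by a reaction-diffusion equation on a moving domain. Under a Stefan condition with zero density at the edge, spreading solutions of the Fisher-KPP equation approach a travelling wave \cite{DuLin,DMZ}, and reversing the sign of the Stefan coefficient produces receding waves \cite{ElHachem}. In these models, mass crosses the boundary whenever the boundary moves.

The edge of an epithelium instead moves with its cells. Baker, Parker and Simpson \cite{Baker} derived a mass-conserving free boundary problem from a chain of proliferating springs, and Lorenzi, Murray and Ptashnyk \cite{Lorenzi} analysed a related two-population problem. Murphy, Buenzli, Baker and Simpson \cite{Murphy} computed invading and retreating waves for Hookean springs with logistic growth. They approximated the speed of slow waves and left existence open. Weatherley, Jenner and Dallaston \cite{Weatherley} recently studied the same kind of boundary condition for the Fisher-KPP equation, using simulation, perturbation methods and a linear stability analysis of the uniform state. The closest rigorous results that we know concern linear diffusion with a \emph{prescribed} density at a mass-conserving boundary. For that problem, Du \cite{Du} proved convergence to an invading wave. Du, Li, Ni and Shabgard \cite{DLNS} showed that the range shrinks to a point if the prescribed density exceeds the carrying capacity, and Cao, Du and Ni \cite{CDN} proved convergence to a receding wave on a half-line.

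Here we determine the long time dynamics when diffusion is nonlinear and the boundary density is an unknown that sets the boundary velocity, as in \cite{Murphy}. Theorem~\ref{thm:main} gives existence and uniqueness of the wave, and one estimate that covers invasion and retreat. It needs no smallness or monotonicity of the initial density. Because the estimate is uniform in the initial length, it justifies the transient retreating waves seen in \cite{Murphy}. Theorem~\ref{thm:speed} replaces the small-speed approximation of \cite{Murphy} by bounds that hold for all parameter values.

We compare solutions with curves in the phase plane. This idea goes back to Fife and McLeod \cite{FM}, and the difference that we estimate is a version of the shape defect function of An, Henderson and Ryzhik \cite{AHR}. Cao, Du and Ni \cite{CDN} also touch the solution with perturbed waves, in physical space. The extra difficulty here is that the endpoint of the solution moves in the phase plane. We handle it by passing to recurrent solutions, for which the endpoint cannot cross a level in one direction only.

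\section{Mathematical model}
The density $q(x,t)>0$ and the tissue length $L(t)$ satisfy
\begin{alignat}{2}
q_t&=(D(q)q_x)_x+f(q),\qquad &&0<x<L(t),\label{pde}\\
q_x&=0, &&x=0,\label{wall}\\
-D(q)q_x&=qV(q),\quad L'(t)=V(q),\qquad &&x=L(t).\label{front}
\end{alignat}
We assume throughout that $D,f,V\in C^\infty(0,\infty)$ and that, for some $\delta>0$,
\begin{equation}\label{hyp}
D>0,\qquad (1-q)f(q)>0\ \ (q\ne1),\qquad f'(1)<0,\qquad V'>0,\qquad V(\delta)=0 .
\end{equation}
Thus $1$ is the carrying capacity and $\delta$ is the density of unstressed cells. The model of \cite{Murphy} is
\begin{equation}\label{hooke}
D(q)=\frac1{q^{2}},\qquad f(q)=q(1-q),\qquad V(q)=\frac1\phi\Big(\kappa-\frac1q\Big),\qquad \delta=\frac1\kappa .
\end{equation}
The parameter $\kappa>0$ is the resting cell length divided by the cell length at carrying capacity, and $\phi>0$ measures proliferation against mechanical relaxation. Assumptions (\ref{hyp}) also hold for the equation of \cite{Weatherley} when its linear velocity law is increasing and has a positive zero.

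We write
\[
w=-D(q)q_x,\qquad a(t)=q(L(t),t),\qquad F=Df,\qquad n(t)=\int_0^{L(t)}q\,\dd x .
\]
Conservation of mass at the boundary gives $n'=\int_0^Lf(q)\,\dd x$. By a solution we mean a pair $(q,L)$ that is positive and continuous for $t\ge0$, is classical for $t>0$, and has $q_x$ bounded on bounded time intervals.

Fix $K\ge1$. We allow any $L(0)>0$ and any initial density with values in $[1/K,K]$ and Lipschitz constant at most $K$. Unless stated otherwise, constants depend only on $D,f,V$ and $K$. Choose $J=[q_-,q_+]\subset(0,\infty)$ with $\delta$ and $[1/K,K]$ in its interior, and put $\Lambda=\max_J|V|$. Let $r_\pm$ solve $r'=f(r)$ with $r_\pm(0)=q_\pm$. Both tend to $1$ exponentially. Fix $\alpha\in(0,1)$. The following is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:bounds}
Eqs.~(\ref{pde})--(\ref{front}) have a unique solution for all $t\ge0$. There are $C,\nu>0$ such that
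\begin{gather}
\min\{\delta,r_-(t)\}\le q\le\max\{\delta,r_+(t)\},\label{range}\\
|q-1|+|w|\le Ce^{-\nu\min\{t,\,L(t)-x\}}.\label{decay}
\end{gather}
Whenever $\min\{t,L(t)\}\ge C$, the function $(y,t)\mapsto q(L(t)+y,t)$ has $C^{2+\alpha,1+\alpha/2}$ norm at most $C$ on unit cylinders, up to the boundary.
\end{proposition}

In particular, $q\in J$ and $|L'|\le\Lambda$.

\section{Travelling waves}
A travelling wave consists of a speed $c$ and a positive profile $Q(z)$, $z\le0$, such that
\begin{equation}\label{tw}
\begin{gathered}
(D(Q)Q')'+cQ'+f(Q)=0,\qquad (Q,Q')(-\infty)=(1,0),\\
-D(Q_L)Q'(0)=cQ_L,\qquad c=V(Q_L),\qquad\text{where } Q_L=Q(0).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Assume (\ref{hyp}).
\begin{enumerate}
\item[(a)] There is exactly one travelling wave. If $\delta=1$, then $c=0$ and $Q\equiv1$. Otherwise $Q$ is strictly monotone, $Q_L$ lies strictly between $1$ and $\delta$, and $c$ has the sign of $1-\delta$.
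\item[(b)] There are $C,\gamma>0$, independent of $L(0)$, such that for all $t>0$
\begin{equation}\label{main}
\sup_{0\le x\le L(t)}\big|q(x,t)-Q(x-L(t))\big|+|L'(t)-c|\le Ce^{-\gamma\min\{t,L(t)\}} .
\end{equation}
\item[(c)] If $\delta<1$, then $L(t)-ct$ converges and the left side of (\ref{main}) tends to zero, both exponentially in $t$. If $\delta=1$, then $q\to1$ uniformly and $L(t)\to L_\infty\in(0,\infty)$, both exponentially.
\item[(d)] If $\delta>1$, there is $\ell>0$, independent of $L(0)$, with the following property. If $L(0)\ge\ell$, then for some $x_0$ with $|x_0-L(0)|\le C$,
\begin{equation}\label{retreat}
|L(t)-x_0-ct|\le Ce^{-\gamma\min\{t,L(t)\}}\qquad\text{as long as }L(t)\ge\ell .
\end{equation}
For every $L(0)>0$, as $t\to\infty$ we have $q\to\delta$ uniformly and $L(t)\sim A e^{f(\delta)t/\delta}$, where $A>0$ depends on the solution.
\end{enumerate}
\end{theorem}

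For the model (\ref{hooke}) with $\kappa<1$, a long tissue therefore follows the retreating wave for a time $L(0)/|c|+O(1)$. It then shrinks like $e^{-(1/\kappa-1)t}$ and never vanishes in finite time. In this last stage $L'\to0\neq c$, so $\min\{t,L(t)\}$ cannot be replaced by $t$ in (\ref{main}).

\paragraph{The phase plane.}
For a trial speed $s\in\mathbb R$, the differential equation in (\ref{tw}) becomes
\[
Q'=-w/D(Q),\qquad w'=f(Q)-sw/D(Q).
\]
The Jacobian at $(1,0)$ has determinant $f'(1)/D(1)<0$, so this point is a saddle for every $s$, including $s=0$. Its unstable manifold is locally a graph $w=W_s(q)$, smooth in $(q,s)$, with
\begin{equation}\label{W}
W_sW_s'=sW_s-F,\qquad W_s(1)=0,\qquad W_s'(1)=-\mu,
\end{equation}
where $\mu$ is the positive root of $\mu^2+s\mu+F'(1)=0$. The graph extends to all $q>0$. Indeed, $W_s'$ is locally bounded where $|W_s|\ge1$. Also, near any $q\neq1$, a small value of $W_s^2$ increases as $q$ moves away from $1$, so $W_s$ cannot return to zero. Hence $W_s$ has the sign of $1-q$, and
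\[
m_s:=s-W_s'=F/W_s
\]
is smooth and positive, also at $q=1$.

Let $\psi_\tau(q)$ be the flow of $\dd\psi/\dd\tau=W_s(\psi)$. As $\tau\to\infty$, $\psi_\tau-1$ and its $q$-derivatives decay exponentially, locally uniformly in $(q,s)$. Integration along this flow shows that, for smooth $g$, the equation $W_sh'-m_sh=-g$ has the unique $C^1$ solution
\begin{equation}\label{T}
h(q)=\mathcal T_sg(q):=\int_0^\infty g(\psi_\tau(q))\exp\Big(-\int_0^\tau m_s(\psi_{\tau'}(q))\,\dd\tau'\Big)\dd\tau .
\end{equation}
Differentiation under the integral shows that $h$ is smooth and that its derivatives depend continuously on $s$. Moreover,
\begin{equation}\label{TW}
\mathcal T_s|W_s|(q)\le\int_0^\infty|W_s(\psi_\tau(q))|\,\dd\tau=|q-1| .
\end{equation}

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(i)] For $q\ne1$ we have $\partial_s|W_s(q)|<0$.
\item[(ii)] Both partial derivatives of $b(q,s):=sq-W_s(q)$ are positive, and $\partial_sb\ge\min\{q,1\}$.
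\item[(iii)] If $s<0$, then $|W_s(q)|\ge|s|\,|q-1|$. For each $\theta>0$, we have $|W_s|\le\theta|F|$ on $J$ for all large positive $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating (\ref{W}) in $s$ gives $\partial_sW_s=-\mathcal T_sW_s$. For $q\ne1$ this has the sign of $q-1$, and its modulus is at most $|q-1|$ by (\ref{TW}). Together with $\partial_qb=m_s$, this proves (i) and (ii).

The first claim in (iii) follows from $W_s'<s$. For the second, take $s>1/\theta+\theta\max_J|F'|$. Since $m_s(1)>s>1/\theta$, we have $|W_s|<\theta|F|$ in a punctured neighbourhood of $1$. At the nearest point of equality on either side we would have $s-1/\theta=W_s'\le\theta F'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A wave lies on the unstable manifold. It is therefore determined by $(Q_L,c)$ through $Q'=-W_c(Q)/D(Q)$, and the boundary conditions read $b(Q_L,c)=0$ and $c=V(Q_L)$. By Lemma~\ref{lem:W}(ii), the equation $b(q,s)=0$ has one root $s=S(q)$ for each $q>0$. The function $S$ is smooth, $S'<0$ and $S(1)=0$. Waves correspond exactly to zeros of the strictly increasing function $V-S$. If $\delta=1$, the zero is $1$. Otherwise the values $V(1)$ and $-S(\delta)$ of $V-S$ at $1$ and $\delta$ have opposite signs, and the claims follow.
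\end{proof}

\paragraph{Comparison with curves in the phase plane.}
For a solution of (\ref{pde})--(\ref{front}) we have $q_t=-w_x+f$ and $w_t=(Dw_x)_x+F'w/D$. Given a function $U(q,t)$, set $Z=w-U(q,t)$. Substituting $q_x=-w/D$ gives
\begin{equation}\label{Zint}
Z_t-(DZ_x)_x=\frac{w^2U_{qq}+wF'-FU_q}{D}-U_t .
\end{equation}
Where $Z=0$, the numerator is
\[
\N[U]:=U^2U_{qq}+UF'-FU_q .
\]
The operator $\N$ is odd and equals $U^2(U_q+F/U)_q$ where $U\neq0$. In particular $\N[W_s]=0$. At the free boundary, $a'=q_t+V(a)q_x$ gives
\begin{equation}\label{Zbd}
D(a)\,(a'+Z_x)=(U_q-V(a))\,w+F(a).
\end{equation}
The next lemma perturbs $W_s$ so that $\N$ has a strict sign, even at $q=1$.

\begin{lemma}\label{lem:h}
Let $\Sigma$ be a compact set of speeds. There are positive functions $g_s,h_s\in C^2(J)$, continuous in $s\in\Sigma$, such that $k_s:=g_s'W_s-g_sW_s'>0$ on $J$,
\begin{equation}\label{h}
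W_sh_s'-m_sh_s=-g_s,\qquad g_s\ge|W_s|,\qquad h_s<|q-1|+1,
\end{equation}
and $\N[W_s+\eps h_s]=-\eps k_s+O(\eps^2)$ as $\eps\to0$, uniformly on $J\times\Sigma$.
\end{lemma}

\begin{proof}
Put $\chi(q)=\exp(B\int_1^qF)$. Away from $q=1$ both $FW_s$ and $F^2$ are positive, while near $q=1$ both $W_s'$ and $F'$ are negative. So for large $B$,
\begin{equation}\label{chi}
\chi'W_s-\chi W_s'>0,\qquad \chi'F-\chi F'>0\qquad\text{on }J\times\Sigma .
\end{equation}
Let $g_s=(W_s^2+\eta^2\chi^2)^{1/2}$ and $h_s=\mathcal T_sg_s$, with $\eta>0$. Then $k_s=\eta^2\chi(\chi'W_s-\chi W_s')/g_s>0$. By (\ref{TW}), $h_s\le|q-1|+\eta\max\chi/\min m_s$, so (\ref{h}) holds for small $\eta$. For $q\neq1$, the derivative of $\N[W_s+\eps h_s]$ at $\eps=0$ is
\[
W_s^2\big(h_s'-Fh_s/W_s^2\big)'=-W_s^2(g_s/W_s)'=-k_s .
\]
By continuity the derivative is also $-k_s$ at $q=1$.
\end{proof}

\paragraph{Recurrent solutions.}
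Let $\delta\ne1$, let $I$ be the closed interval between $\delta$ and $1$, and put $\sigma=\operatorname{sign}(1-\delta)$. In the coordinate $y=x-L(t)$, limits of solutions as $t$ and $L(t)$ tend to infinity solve
\begin{equation}\label{entire}
q_t=(D(q)q_y)_y+V(a)q_y+f(q)\quad(y\le0,\ t\in\mathbb R),\qquad w(0,t)=aV(a),
\end{equation}
where $a(t)=q(0,t)$. Let $\mathcal E$ be the set of solutions of (\ref{entire}) that take values in $I$, satisfy $|q-1|+|w|\le Ce^{\nu y}$, and obey the H\"older bound of Proposition~\ref{prop:bounds}. This set is compact in $C^{2,1}_{\rm loc}$ and invariant under time shifts. By Zorn's lemma, every nonempty closed invariant subset contains a \emph{minimal} such set. In the coordinate $y$, Eq.~(\ref{Zbd}) is unchanged and Eq.~(\ref{Zint}) gains only a multiple of $Z_y$.

\begin{proposition}\label{prop:rigid}
Every minimal set $\mathcal M\subset\mathcal E$ equals $\{Q\}$.
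\end{proposition}

\begin{proof}
Let $\Omega$ consist of $(1,0)$ and all values $(q,w)(y,t)$ taken by solutions in $\mathcal M$. Let $\Gamma\subset\Omega$ consist of the values at $y=0$. Both sets are compact, since $\mathcal M$ is compact and invariant and the decay in $y$ is uniform.

\emph{Step 1: the boundary density lies in the interior of $I$.} Take $\delta<1$; the other case has all signs reversed. If $a=1$, then $q$ is maximal at $y=0$, so $w\le0$ there. This contradicts $V(1)>0$. If $a=\delta$, then $q_y=0$ at $y=0$. As $q$ is minimal there, $q_{yy}\ge0$ and $q_t=0$. This contradicts (\ref{entire}), since $f(\delta)>0$.

Thus $(1-q)w>0$ on $\Gamma$. By Lemma~\ref{lem:W}(i) and (iii), each point of $\Gamma$ lies on exactly one curve $w=W_s(q)$, and $s$ depends continuously on the point. Let $s_1\le s_2$ be the extreme values of $s$ on $\Gamma$.

\emph{Step 2: the boundary controls the interior.} We claim that
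\begin{equation}\label{sandwich}
|W_{s_2}(q)|\le\sigma w\le|W_{s_1}(q)|\qquad\text{on }\Omega .
\end{equation}
The proof uses the boundary only through the set $\Gamma$, and it does not use $q>0$. The substitution $(q,w)\mapsto(2-q,-w)$, with $D$ and $f$ replaced by $D(2-q)$ and $-f(2-q)$, therefore lets us assume that $I=[\delta,1]$.

Call $U\in C^2(I)$ an \emph{upper barrier} if $\N[U]<0$ on $I$, $U(1)>0$, and $w<U(q)$ on $\Gamma$. If an upper barrier satisfies $w\le U(q)$ on $\Omega$, then the inequality is strict. Otherwise, for some solution in $\mathcal M$, the function $Z$ would attain its maximum $0$ at a point with $y<0$. There $Z_t=Z_y=0$ and $Z_{yy}\le0$, contrary to (\ref{Zint}). Compactness and connectedness now give a sweeping principle: \emph{if one member of a continuous path of upper barriers lies above $\Omega$, then all members do.} Lower barriers are defined by reversing the three inequalities, and they obey the corresponding principle. We sweep four times.

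(1) Let $\omega(q)=1-e^{q-1}$ and $U=M(\omega+\eta)$, with $0<\eta\le1$. Then
\[
\N[U]/M=M^2(\omega+\eta)^2\omega''+(\omega F'-F\omega')+\eta F' .
\]
The middle term vanishes to second order at $q=1$, so it is $O(\omega^2)$. Also $\eta F'\le C\omega^2$, because $F'<0$ near $1$. Since $\omega''<0$ and $\Gamma$ stays away from $q=1$, there is $M_0$, independent of $\eta$, such that $U$ is an upper barrier and $-U$ a lower barrier for all $M\ge M_0$. For fixed $\eta$ and large $M$ they enclose $\Omega$. Sweeping to $M_0$ and letting $\eta\to0$ gives $|w|\le M_0\omega(q)\le M_0(1-q)$ on $\Omega$.

(2) By Lemma~\ref{lem:W}(iii), $|w|\le W_{s_0}(q)$ on $\Omega$ for some $s_0<s_1$. For small $\eps>0$, the functions $W_s+\eps h_s$ with $s_0\le s\le s_1$ are upper barriers, by Lemmas~\ref{lem:W}(i) and \ref{lem:h}. Sweeping and letting $\eps\to0$ gives $w\le W_{s_1}(q)$. Since $w>0$ on $\Gamma$, the functions $-W_s-\eps h_s$ are lower barriers for $s$ in any compact interval, once $\eps$ is small. Hence $w\ge-W_s(q)$ for every $s\ge s_0$. Letting $s\to\infty$ gives $w\ge0$ on $\Omega$.

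(3) Let $G=e^{-q}F$, take $\chi$ from (\ref{chi}), and choose $\eta_0$ with $G<\eta_0\chi$ on $I$. For $U=\theta(G-\eta\chi)$ and $0<\eta\le\eta_0$,
\[
\N[U]/\theta=e^{-q}F^2+\eta(\chi'F-\chi F')+O\big(\theta^2(F^2+\eta)\big).
\]
Fix $\theta>0$ so small that this is positive for all such $\eta$, and that $\theta G(q)<w$ on $\Gamma$. These functions $U$ are lower barriers. The one with $\eta=\eta_0$ is negative, so it lies below $\Omega$. Sweeping $\eta$ towards zero gives $w\ge\theta G(q)$ on $\Omega$.

(4) By Lemma~\ref{lem:W}(iii), $W_{s_3}\le\theta G$ on $I$ for some $s_3>s_2$. For small $\eps$, the functions $W_s-\eps h_s$ with $s_2\le s\le s_3$ are lower barriers. Sweeping and letting $\eps\to0$ gives $w\ge W_{s_2}(q)$. This proves (\ref{sandwich}).

\emph{Step 3: recurrence.} Every value $a_0$ of the boundary density in $\mathcal M$ is attained, by some solution in $\mathcal M$, at an instant when $a'\ge0$. Suppose not, and take a solution with $a(0)=a_0$. Since $a'<0$ whenever $a=a_0$, we have $a(t)<a_0$ for all $t>0$. Thus $a\le a_0$ at all times on the $\omega$-limit set of this solution. By minimality that set is $\mathcal M$. But $a(t)>a_0$ for small $t<0$, a contradiction. In the same way, $a_0$ is attained at an instant when $a'\le0$.

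\emph{Step 4: the extreme speeds coincide.} For $i=1,2$, let $(a_i,a_iV(a_i))$ be any point of $\Gamma$ on the curve $W_{s_i}$. At an instant when $a=a_i$, Eq.~(\ref{Zbd}) with $U=W_{s_i}$ becomes
\[
D(a_i)(a'+Z_y)=(s_i-V(a_i))\,w,\qquad\text{with }\sigma w>0 .
\]
For $i=1$, (\ref{sandwich}) shows that $\sigma Z\le0$, with equality at $y=0$. Hence $\sigma Z_y\ge0$ there. By Step 3 we may choose the instant so that $\sigma a'\ge0$, and then $V(a_1)\le s_1$. For $i=2$ the inequalities are reversed. Therefore
\[
V(a_1)\le s_1\le s_2\le V(a_2).
\]
As $V$ is increasing, $a_1\le a_2$. On the other hand, $b(a_i,s_i)=a_i(s_i-V(a_i))$, so
\[
b(a_1,s_1)\ge0\ge b(a_2,s_2).
\]
Lemma~\ref{lem:W}(ii) forces $a_1=a_2$, $s_1=s_2$ and $b(a_1,s_1)=0$. By Theorem~\ref{thm:main}(a), $(a_1,s_1)=(Q_L,c)$. Since $s_1=s_2$, any point of $\Gamma$ could have been chosen for $i=1$, so $a\equiv Q_L$. Finally, (\ref{sandwich}) gives $q_y=-W_c(q)/D(q)$, and hence $q\equiv Q$.
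\end{proof}

We now return to tissues of finite length and write $W=W_c$.

\begin{lemma}\label{lem:entry}
Let $\delta\neq1$ and $\eta>0$. There is $T$, independent of $L(0)$, such that if $\min\{t_0,L(t_0)\}\ge T$, then at some time in $[t_0,t_0+T]$
\begin{equation}\label{close}
|a-Q_L|<\eta\qquad\text{and}\qquad\sup_x|w-W(q)|<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are solutions $(q_j,L_j)$ and times $t_j$, with $\min\{t_j,L_j(t_j)\}\ge j$, for which (\ref{close}) fails throughout $[t_j,t_j+j]$. By Proposition~\ref{prop:bounds}, a subsequence of $q_j(L_j(t_j+t)+y,\,t_j+t)$ converges in $C^{2,1}_{\rm loc}$ to some $q_\infty\in\mathcal E$. By (\ref{decay}) there is $Y$ such that $|w-W(q)|<\eta/2$ for every solution wherever $\min\{t,L(t)-x\}\ge Y$.

The $\omega$-limit set of $q_\infty$ contains a minimal set, so it contains $Q$. Thus $q_\infty(\cdot,\tau)$ is as close to $Q$ in $C^1([-Y,0])$ as we wish for some fixed $\tau>0$. Then $q_j$ satisfies (\ref{close}) at time $t_j+\tau$ for large $j$ in the subsequence, a contradiction.
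\end{proof}

\paragraph{Exponential convergence.}
Once a solution is close to the curve $w=W(q)$, we trap it in a shrinking band around that curve.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $\delta=1$, the estimate follows from (\ref{range}). Let $\delta\ne1$, write $m=m_c$, and take $g,h,k$ from Lemma~\ref{lem:h} with $\Sigma=\{c\}$. The function $H(q)=qV(q)-W(q)$ satisfies
\[
H(Q_L)=0,\qquad H'(Q_L)=Q_LV'(Q_L)+m(Q_L)>0 .
\]
Fix $d>0$ such that $H'\ge H'(Q_L)/2$ for $|q-Q_L|\le d$.

Fix a time $t_*$, and put $N=\min\{t_*,L(t_*)\}$ and $\tau=N/(2+2\Lambda)$. The left side of (\ref{main}) is bounded, so we may assume that $N$ is large. On $[t_*-\tau,t_*]$ we have $\min\{t,L(t)\}\ge N/2$. Let $\eps_0>0$ and $\lambda\in(0,\nu)$ be small constants, chosen below independently of $N$. By Lemma~\ref{lem:entry}, there is $t_1\in[t_*-\tau,t_*-\tau+T]$ at which $|a-Q_L|<d$ and $|w-W(q)|<\eps_0h(q)$ for all $x$. Here $T<\tau$ for large $N$. We claim that
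\begin{equation}\label{band}
|w-W(q)|<\eps(t)h(q),\qquad \eps(t)=\eps_0e^{-\lambda(t-t_1)},\qquad t_1\le t\le t_* .
\end{equation}
Up to a first time of failure we have $|H(a)|\le\eps h(a)$. For small $\eps_0$, continuity then keeps $|a-Q_L|<d$, and so $|a-Q_L|\le C\eps$. Suppose that the first contact is with $U=W+\eps h$. There are three cases.

At $x=0$ we have $w=0$, and (\ref{decay}) gives $|W(q)|\le Ce^{-\nu N/2}$. Since $\eps\ge\eps_0e^{-\lambda N/2}$, contact is impossible for large $N$.

At an interior contact, $Z_t\ge0$, $Z_x=0$ and $Z_{xx}\le0$. The right side of (\ref{Zint}) is $\eps(-k/D+\lambda h+O(\eps))$. This is negative for small $\eps_0$ and $\lambda$, a contradiction.

At a contact on the free boundary, $H(a)=\eps h(a)$, $Z_x\ge0$ and
\[
0\le\frac{\dd}{\dd t}\big(H(a)-\eps h(a)\big)=(H'-\eps h')a'+\lambda\eps h .
\]
Hence the left side of (\ref{Zbd}) is at least $-C\lambda\eps$. Also $a-Q_L=\eps h(Q_L)/H'(Q_L)+O(\eps^2)$. By (\ref{W}), (\ref{h}) and $W(Q_L)=cQ_L$, the right side of (\ref{Zbd}) is
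\[
\big[(U_q-c)U+F\big]+(c-V(a))U=-\eps\big(g(Q_L)+\vartheta c\,h(Q_L)\big)+O(\eps^2),
\]
where $\vartheta=Q_LV'(Q_L)/H'(Q_L)\in(0,1)$. The number $g(Q_L)+\vartheta ch(Q_L)$ is clearly positive if $c>0$. If $c<0$, then $Q_L>1$, and (\ref{h}) gives $g(Q_L)\ge|c|Q_L>|c|h(Q_L)$, so it is again positive. For small $\eps_0$ and $\lambda$ we have a contradiction.

Contact with $W-\eps h$ is excluded in the same way, with the signs reversed. This proves (\ref{band}). In particular, at time $t_*$,
\[
|a-Q_L|+\sup_x|w-W(q)|\le Ce^{-\lambda\tau}.
\]
This bounds $L'-c=V(a)-V(Q_L)$.

As a function of the distance $\zeta=L-x$, the density solves $q_\zeta=(W/D)(q)+O(e^{-\lambda\tau})$, and $Q(-\zeta)$ solves the same equation without the error. Choose an interval about $1$ on which $(W/D)'$ is bounded above by a negative constant. By (\ref{decay}), for large $N$ both functions lie in this interval once $\zeta$ exceeds a fixed $\zeta_0$. Gronwall's inequality on $[0,\zeta_0]$, and the negative derivative beyond $\zeta_0$, bound their difference by $Ce^{-\lambda\tau}$ for all $\zeta$. This is (\ref{main}), with $\gamma=\lambda/(2+2\Lambda)$.
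\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c) and (d)]
If $\delta=1$, then (\ref{range}) shows that $q-1$ and $n'/n$ decay exponentially. So $n$ and $L$ converge exponentially to a common positive limit.

Let $\delta\ne1$. By (\ref{range}), there is $T_0$ such that $\sigma L'\ge0$ for $t\ge T_0$, and the negative part of $\sigma f(q)$ decays exponentially, uniformly in $x$. Suppose that $L$ is bounded, which is automatic if $\delta>1$. Then $L$ has a limit and $n$ is bounded. From $n'=\int_0^L f(q)\,\dd x$ we obtain
\[
\int_0^\infty\Big(|V(a)|+\int_0^{L}|f(q)|\,\dd x\Big)\dd t<\infty .
\]
Along some sequence of times, therefore, $a\to\delta$ and $\int_0^L|f(q)|\,\dd x\to0$. Since $f(\delta)\neq0$ and $q_x$ is bounded, the limit of $L$ is zero.

For $\delta<1$ this contradicts $L'\ge0$, so $L\to\infty$. Then (\ref{main}) gives $L'\to c>0$. Hence $\min\{t,L(t)\}$ grows linearly, and (c) follows from (\ref{main}) by integration.

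For $\delta>1$ we have shown that $L\to0$. By (\ref{main}), there is $\ell_1\ge T_0$ such that $L'\le c/2$ whenever $\min\{t,L(t)\}\ge\ell_1$. Put $\ell=(1+\Lambda)\ell_1$. If $L(0)\ge\ell$, then the first time $t_0$ with $L(t_0)=t_0$ satisfies $t_0\ge\ell_1$. Set $x_0=L(t_0)-ct_0$. For $t\le t_0$, integrating (\ref{main}) over $[t,t_0]$ gives (\ref{retreat}), and the case $t=0$ bounds $x_0-L(0)$. For $t\ge t_0$ with $L(t)\ge\ell$, we use instead
\[
\int_{t_0}^te^{-\gamma L(t')}\,\dd t'\le\frac{2}{\gamma|c|}e^{-\gamma L(t)} .
\]

It remains to treat the collapse, where constants may depend on $L(0)$. The mean density $\bar q=n/L$ satisfies $|q-\bar q|\le CL$, so
\[
\bar q\,'=\frac1L\int_0^Lf(q)\,\dd x-\frac{\bar q\,V(a)}{L}=-\frac{\bar q\,V(\bar q)}{L}+O(1).
\]
Thus $E=|\bar q-\delta|$ obeys $E'\le C-k_0E/L$ almost everywhere, for some $k_0>0$. Since $L$ is eventually nonincreasing, $E(t)\le CL(t/2)+Ce^{-k_0t/(2L(t/2))}$ for large $t$. Hence $q\to\delta$ uniformly. Now
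\[
(\log n)'=f(\delta)/\delta+O(E+L),\qquad f(\delta)<0 .
\]
So $n$ and $L$ decay exponentially, and therefore so does $E$. The error term is then integrable, and $n(t)e^{-f(\delta)t/\delta}$ has a positive limit. Since $L=n/\bar q$, this proves (d).
\end{proof}

\paragraph{The wavespeed.}
We now specialise to (\ref{hooke}). The explicit approximations of \cite{Murphy} are obtained by setting $R=1$ in the following exact relations.

\begin{theorem}\label{thm:speed}
For the model (\ref{hooke}) there is a smooth positive function $R$ on $\mathbb R$, independent of $\kappa$ and $\phi$, such that
\begin{equation}\label{speed}
c=\frac{\kappa-1}{\phi+R(c)},\qquad Q_L=\frac{\phi+R(c)}{\phi+\kappa R(c)} .
\end{equation}
It satisfies
\[
1<R(c)<\sqrt{\pi/2}\quad(c>0),\qquad \tfrac12\big(c+\sqrt{c^2+4}\,\big)<R(c)<1\quad(c<0).
\]
Moreover, $R(c)\to\sqrt{\pi/2}$ as $c\to\infty$, and
\begin{equation}\label{series}
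R(c)=1+\frac c6-\frac{5c^2}{72}+O(c^3)\qquad\text{as }c\to0 .
\end{equation}
In particular, for all $\kappa>1$ and $\phi>0$,
\[
\frac{\kappa-1}{\phi+\sqrt{\pi/2}}<c<\frac{\kappa-1}{\phi+1}.
\]
For each $\phi$, the lower bound is asymptotically exact as $\kappa\to\infty$ and the upper bound as $\kappa\downarrow1$.
\end{theorem}

\begin{proof}
On the range of $S$, define $R$ by $1/S^{-1}(c)=1+cR(c)$. It is smooth and positive, because $S'<0$ and $S(1)=0$. The condition $c=V(Q_L)$ reads $1/Q_L=\kappa-c\phi$, which gives (\ref{speed}).

For $c\ne0$, parametrise the profile by the cell number $\xi=\int_z^0Q\,\dd z'$. Write $u=1/Q$ and $b=b(Q,c)$. Then
\[
u_\xi=bu-c,\qquad b_\xi=1-Q,\qquad b|_{\xi=0}=0,\qquad b|_{\xi=\infty}=c .
\]
For $\xi>0$ we therefore have $0<b<\xi$ if $c>0$, and $c<b<0$ if $c<0$. The function $\rho=-u_\xi/(u-1)=W_c(Q)/(1-Q)$ is positive and bounded, and it solves
\[
\rho_\xi=\rho^2+b\rho-1,\qquad\rho(0)=1/R(c).
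\]
Let $\tilde\rho$ be a bounded solution of this Riccati equation with coefficient $\tilde b$ in place of $b$, and suppose that $\inf(\tilde\rho+\tilde b)>0$. Subtracting the two equations and integrating gives
\begin{equation}\label{riccati}
\rho(\xi_0)-\tilde\rho(\xi_0)=\int_{\xi_0}^\infty(\tilde b-b)\,\rho\,\exp\Big(-\int_{\xi_0}^\xi(\rho+\tilde\rho+\tilde b)\Big)\dd\xi .
\end{equation}
Three admissible pairs $(\tilde b,\tilde\rho)$ are
\[
(0,1),\qquad (c,\mu),\qquad\Big(\xi,\ \frac{e^{-\xi^2/2}}{\int_\xi^\infty e^{-v^2/2}\,\dd v}-\xi\Big),
\]
where $1/\mu=\mu+c=\frac12(c+\sqrt{c^2+4})$. In the third pair, $\tilde\rho+\tilde b$ is the reciprocal of Mills' ratio. It increases from $\sqrt{2/\pi}$, and $\tilde\rho\to0$ as $\xi\to\infty$. Taking $\xi_0=0$ in (\ref{riccati}) gives all four bounds on $R$.

The bound $R<\sqrt{\pi/2}$ shows that $S(q)\to\infty$ as $q\to0$. If $S$ had a lower bound $s_0<0$, then $b(q,s_0)\le0$ for all $q>1$, that is, $|W_{s_0}(q)|\le|s_0|q$. This would give $\partial_qb=F/W_{s_0}\ge(q-1)/(|s_0|q^2)$ and so $b\to\infty$, a contradiction. Hence $R$ is defined on all of $\mathbb R$.

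For $c>0$, the first pair in (\ref{riccati}) gives $\rho<1$ everywhere. Thus $u-1\ge cR(c)e^{-\xi}>ce^{-\xi}$, and
\[
0\le\xi-b=\int_0^\xi Q\,\dd\xi'\le\min\{\xi,e^\xi/c\}.
\]
Dominated convergence in (\ref{riccati}), with the third pair, gives $R(c)\to\sqrt{\pi/2}$ as $c\to\infty$.

Finally, regard $\rho$ as a smooth function of $c$ and $r=1-Q$. Eq.~(\ref{W}) becomes $\rho^2+r\rho\rho_r+c\rho=1/(1-r)$. Its Taylor expansion is $\rho=\mu+\rho_1r+\rho_2r^2+O(r^3)$, where
\[
\mu=1-\frac c2+\frac{c^2}8+O(c^3),\qquad\rho_1=\frac1{3\mu+c}=\frac13+\frac c{18}+O(c^2),\qquad\rho_2=\frac{1-2\rho_1^2}{4\mu+c}=\frac7{36}+O(c).
\]
At the free boundary $W_c=cQ$, so $r=c/(\rho+c)=c-5c^2/6+O(c^3)$. Substitution gives $1/R=1-c/6+7c^2/72+O(c^3)$, which is (\ref{series}).
\end{proof}

The implicit approximation in \cite[Eq.~(12)]{Murphy} corresponds to $R=1-c/3+O(c^2)$, so its first correction has the opposite sign to the true one. Truncating (\ref{series}) gives the cubic $\kappa-1=(\phi+1)c+c^2/6-5c^3/72$. For $\phi=1$, its small root is $0.484$ at $\kappa=2$ and $-0.256$ at $\kappa=1/2$, to three decimal places. These are the two speeds reported from simulation in \cite{Murphy}.

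To summarise, a single travelling wave governs every solution once both the elapsed time and the tissue length are large. Whether the tissue invades or retreats depends only on whether the carrying capacity is above or below the unstressed density. This holds for all laws satisfying (\ref{hyp}). We have not determined the optimal exponent $\gamma$, and we do not treat decreasing velocity laws, for which several waves can coexist \cite{Weatherley}.

\appendix
\section{Supplementary estimates}\label{app}
We prove Proposition~\ref{prop:bounds}. Until the last step, the initial density $q_0$ is smooth and satisfies the flux conditions in (\ref{wall}) and (\ref{front}).

\emph{Local existence.} Put $X=x/L(t)$ and $\Phi=\int_1^qD$. The problem becomes
\begin{equation}\label{fixed}
\Phi_t=\frac{D(q)}{L^2}\Phi_{XX}+\frac{XV(a)}{L}\Phi_X+F(q),\qquad\Phi_X(0,t)=0,\qquad\Phi_X(1,t)=-LaV(a),
\end{equation}
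with $L'=V(a)$. Take a trial density with the given initial value, in a small ball about it in $C^{1+\alpha,(1+\alpha)/2}([0,1]\times[0,T])$. Use it to evaluate $L$, the coefficients and the data. The resulting linear Neumann problem has a unique solution in $C^{2+\alpha,1+\alpha/2}$ \cite[Theorem IV.5.3]{LSU}. By the accompanying Schauder estimate, this solution is bounded and depends Lipschitz continuously on the trial density, uniformly for small $T$. On functions that vanish at $t=0$, the embedding of $C^{2+\alpha,1+\alpha/2}$ in $C^{1+\alpha,(1+\alpha)/2}$ has norm tending to zero with $T$. The map to the new density is therefore a contraction for small $T$.

\emph{Density bounds.} If $\max_xq>\delta$, the maximum is not attained at $x=L$, since (\ref{front}) would give $q_x<0$ there. It is therefore attained where $q_x=0$ and $q_{xx}\le0$. Thus $(\max_xq)'\le f(\max_xq)$ for almost every time at which $\max_xq>\delta$. Comparison with $r_+$ gives the upper bound in (\ref{range}). The lower bound is symmetric.

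\emph{Gradient bound.} For large $M$, the function $U=M\sqrt q$ exceeds $|w|$ initially and at both ends of the tissue. It also satisfies $\N[U]=-M^3/(4\sqrt q)+O(M)<0$ on $J$. By (\ref{Zint}), $w$ cannot have a first interior contact with $U$ or $-U$. Hence $|w|\le C$, independently of $L(0)$.

\emph{Regularity and continuation.} Since $|n'|\le Cn$ and $q\in J$, the length $L$ is bounded above and away from zero on bounded time intervals. Average $q_t=-w_x+f$ over intervals of length comparable to $|t-t'|^{1/2}$ and use the gradient bound. This shows that $q$, and hence $a$, is H\"older continuous in time with exponent $1/2$.

The local $W^{2,1}_p$ estimates for the Neumann problem \cite{LSU,Lieberman} now apply to (\ref{fixed}). For large $p$ they bound $\Phi$ in $C^{1+\alpha,(1+\alpha)/2}$ away from $t=0$. The Schauder estimates then bound it in $C^{2+\alpha,1+\alpha/2}$, so the solution is global.

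To make these bounds uniform, extend $q$ evenly across $x=0$ and use the coordinate $y=x-L(t)$. Then $\Phi_t=D\Phi_{yy}+V(a)\Phi_y+F$, with $\Phi_y=-aV(a)$ at $y=0$. The length no longer appears. The same local estimates therefore give the stated bound on unit cylinders when $\min\{t,L(t)\}$ is large.

\emph{Decay away from the free boundary.} For the even extension, put
\[
\Theta(x,t)=-\log\big(e^{-\beta t}+2e^{-\beta L(t)}\cosh\beta x\big).
\]
Then $\Theta<0$ when $t=0$ or $|x|=L(t)$. Also $|\Theta_t|\le\beta(1+\Lambda)$, $|\Theta_x|\le\beta$ and $|\Theta_{xx}|\le\beta^2$. In the region $\Theta>0$, the functions $P=r_\pm(\Theta)$ satisfy
\[
P_t-(D(P)P_x)_x-f(P)=f(P)\big[\Theta_t-D(P)\Theta_{xx}-F'(P)\Theta_x^2-1\big].
\]
The bracket is negative for small $\beta$. So $r_+(\Theta)$ is a strict supersolution and $r_-(\Theta)$ a strict subsolution, and they equal $q_+$ and $q_-$ where $\Theta=0$. Hence $r_-(\Theta)\le q\le r_+(\Theta)$ where $\Theta>0$. Since $\Theta\ge\beta\min\{t,L-|x|\}-\log3$, this proves (\ref{decay}) for $q-1$. Interpolation with the uniform bound on $q_{xx}$ proves it for $w$, after halving $\nu$. When $\min\{t,L(t)\}$ is bounded, the bound $|w|\le C$ suffices.

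\emph{Lipschitz data and uniqueness.} A Lipschitz initial density is a uniform limit of smooth compatible ones, with values in the interior of $J$ and slopes bounded in terms of $K$, $D$ and $V$. By the estimates above, a subsequence of the corresponding solutions converges to a solution with the same bounds.

For uniqueness, note that $p(X,t)=L(t)q(XL(t),t)$ solves
\[
p_t=\big(L^{-2}D(p/L)p_X+XV(a)p/L\big)_X+Lf(p/L),
\]
and that the bracket vanishes at $X=0$ and $X=1$. For two solutions with the same data, let $\tilde p=p_1-p_2$ and $\mathcal D=\|\tilde p\|_{L^2}^2+|L_1-L_2|^2$. Test the difference of the equations with $\tilde p$ and use the boundedness of the gradients. On any bounded time interval this gives, for some $k_1,C>0$,
\[
\mathcal D'\le-k_1\|\tilde p_X\|_{L^2}^2+C\mathcal D+C|\tilde p(1,t)|^2 .
\]
The trace inequality absorbs the last term into the other two, and Gronwall's inequality gives $\mathcal D\equiv0$. \qed

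\begin{thebibliography}{99}
\bibitem{DuLin} Y. Du, Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, SIAM J. Math. Anal. 42 (2010) 377--405.
\bibitem{DMZ} Y. Du, H. Matsuzawa, M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, SIAM J. Math. Anal. 46 (2014) 375--396.
\bibitem{ElHachem} M. El-Hachem, S. W. McCue, M. J. Simpson, Invading and receding sharp-fronted travelling waves, Bull. Math. Biol. 83 (2021) 35.
\bibitem{Baker} R. E. Baker, A. Parker, M. J. Simpson, A free boundary model of epithelial dynamics, J. Theor. Biol. 481 (2019) 61--74.
\bibitem{Lorenzi} T. Lorenzi, P. J. Murray, M. Ptashnyk, From individual-based mechanical models of multicellular systems to free-boundary problems, Interfaces Free Bound. 22 (2020) 205--244.
\bibitem{Murphy} R. J. Murphy, P. R. Buenzli, R. E. Baker, M. J. Simpson, Travelling waves in a free boundary mechanobiological model of an epithelial tissue, Appl. Math. Lett. 111 (2021) 106636; arXiv:2005.13925.
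\bibitem{Weatherley} G. R. Weatherley, A. L. Jenner, M. C. Dallaston, Invading and receding travelling waves of the Fisher-KPP equation with a mass-conserving, moving boundary, arXiv:2607.02779 (2026).
\bibitem{Du} Y. Du, Propagation dynamics of the monostable reaction-diffusion equation with a new free boundary condition, Discrete Contin. Dyn. Syst. 44 (2024) 2524--2563.
\bibitem{DLNS} Y. Du, L. Li, W. Ni, N. Shabgard, Invasion dynamics of super invaders: elimination of Allee effects by a strategy at the range boundary, preprint (2025). The result is restated as Theorem B in H. Cao, Y. Du, W. Ni, X. Zhang, Trichotomy dynamics of a free boundary model for biological invasion, arXiv:2606.15612 (2026).
\bibitem{CDN} H. Cao, Y. Du, W. Ni, Convergence to a receding wave in a monostable free boundary problem, arXiv:2510.00715 (2025).
\bibitem{FM} P. C. Fife, J. B. McLeod, A phase plane discussion of convergence to travelling fronts for nonlinear diffusion, Arch. Ration. Mech. Anal. 75 (1981) 281--314.
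\bibitem{AHR} J. An, C. Henderson, L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, Arch. Ration. Mech. Anal. 247 (2023) 88.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, American Mathematical Society, 1968.
\bibitem{Lieberman} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\end{thebibliography}

\end{document}
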